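\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{condN}{Condition N$^*$}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\risk}{\mathfrak{M}}
\newcommand{\Bern}{\mathrm{Bern}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\tmax}{\|\theta\|_\infty}

\title{Minimax Community Detection in Degree-Corrected Block Models\\ with Any Number of Communities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

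\begin{abstract}
We determine the minimax misclassification proportion in sparse Degree-Corrected Block Models (DCBMs) for any number $k$ of communities, up to a constant factor and an arbitrarily small relative change of the signal strength. The risk is a sum of two terms. The first is the error of classifying a node when all other labels are known, and it is governed by Gallager's coding exponent. The second counts communities that cannot be recovered jointly, and it can dominate the first. The upper bound needs no condition on the range of the degree-correction parameters, on $k$, or on the edge probabilities. As consequences, we extend the minimax formula of Gao, Ma, Zhang and Zhou to a much larger set of parameters, and we find the sharp threshold for consistency in stochastic block models with many communities.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many data sets record relations between pairs of units. A basic way to summarize such a network is to divide its nodes into densely connected groups, a task known as community detection. Most of its theory concerns the Stochastic Block Model (SBM) \cite{holland,abbe}, in which each of $n$ nodes has a label $z(i)\in\{1,\dots,k\}$ and the probability of an edge depends only on the labels of its endpoints. The Degree-Corrected Block Model (DCBM) \cite{dasgupta,karrer} accounts for uneven degrees by giving each node a weight $\theta_i>0$. Its adjacency matrix has independent entries
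\begin{equation}\label{eq:model}
A_{ij}=A_{ji}\sim\Bern(\theta_i\theta_jB_{z(i)z(j)}),\qquad i<j .
\end{equation}

Gao, Ma, Zhang and Zhou \cite{gmzz} studied the minimax risk of this model. Suppose that the diagonal entries of $B$ are at least $p$, that the other entries are at most $q$, and that the community sizes are within a factor $\beta$ of $n/k$. Their main result states that the minimax misclassification proportion is $\exp(-(1+o(1))I)$, where
\begin{equation}\label{eq:I}
\exp(-I)=\frac1n\sum_{i=1}^n\exp\big(-\theta_im(\sqrt p-\sqrt q)^2\big)
\end{equation}
and $m$ is an effective community size. Besides $I\to\infty$, their upper bound assumes $\min_i\theta_i=\Omega(1)$, $\max_i\theta_i=o(n/k)$, $\log k=o(\log n)$ and, for $k\ge3$, $\beta<\sqrt{5/3}$. Their lower bound assumes $p/q=O(1)$. Both assume $\log k=o(I)$. This last condition is already present in the work of Zhang and Zhou \cite{zz} on SBMs, where it leaves a factor $\log k$ between the necessary and the sufficient condition for consistency. Two questions arise:
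\begin{itemize}
\item Which of these conditions does the formula \eqref{eq:I} need?
\item What is the minimax risk where the formula fails?
\end{itemize}
This paper answers both for sparse networks.

\paragraph{Main contributions}
We define an explicit function $R(\lambda)$ of the model parameters, in which $\lambda$ multiplies the signal strength. For every $\epsilon\in(0,1)$ we prove the non-asymptotic bounds
\[
C^{-1}R(1+\epsilon)\ \le\ \text{minimax risk}\ \le\ C\,R(1-\epsilon),
\]
where $C$ depends only on $\beta$ and $\epsilon$. None of the conditions listed above is used. The lower bound requires, as in \cite{gmzz}, a sparse network and some slack in the constraints that define the parameter space.

Three consequences follow. First, \eqref{eq:I} gives the minimax exponent whenever $I\to\infty$ and $\log k=o(I\max\{1,\log(p/q)\})$. When $p/q$ is of order $k$, for instance, $I\to\infty$ is enough. Second, in the SBM the threshold for consistency is $mD=2\log k$, where $D=p\log(p/q)-p+q$, and we give the exact error exponent above it. Third, in the DCBM the minimax risk can exceed, by a power of $k$, the error of an oracle that knows all labels but one.

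Our results concern statistical limits. Like the estimator behind Theorem~1 of \cite{gmzz}, ours uses $\theta$, $p$ and $q$ and takes exponential time. We do not improve the polynomial time guarantees of that paper.

\paragraph{Connection to previous work}
The parameter space and the loss are those of \cite{gmzz}. The reduction of a minimax lower bound to a test for one node is due to \cite{zz,gmzz}. For SBMs, efficient procedures and sharper or more general error bounds appear in \cite{gao17,yun,zhouli,liu26,zhou26}. For DCBMs, see \cite{clx} on consistency and \cite{arts} on exact recovery. To our knowledge, the minimax risk has not been determined before when $I$ is comparable to $\log k$, even for SBMs.

With many communities, information-theoretic thresholds are known up to constants for exact recovery \cite{chenxu} and for recovery better than chance \cite{banks,chin}. The location $mD=2\log k$ is the large-$k$ form of the first moment bound in \cite{banks}. When $p/q\to1$ it agrees with the prediction of \cite{lesieur}. Thresholds of the same kind hold for one hidden community \cite{hwx} and for hidden sparse graphs \cite{houliu}.

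We borrow three tools from other areas. The moment bound for a maximum of likelihood ratios is Gallager's \cite{gallager}, and the resulting exponent is analogous to that of the Poisson channel \cite{wyner}. The construction of an estimator from pairwise tests is Birg\'e's \cite{birge}. The rounding argument in the lower bound is that of Shmoys and Tardos \cite{st}.

\paragraph{Organization}
Section~\ref{sec:limits} states the results and Section~\ref{sec:procedure} defines the estimator. Section~\ref{sec:proofs} studies a testing problem and proves the upper bound. The remaining proofs are in the appendices.

\paragraph{Notation}
We write $[n]=\{1,\dots,n\}$ and $x_+=\max\{x,0\}$. The weight of $S\subset[n]$ is $\theta(S)=\sum_{i\in S}\theta_i$, and $\bar\theta=\theta([n])/n$. The letters $c,C$ denote positive constants that depend only on $\beta$ and $\epsilon$ and may change from line to line. In the proofs of the two theorems, constants hidden in $O(\cdot)$ depend only on $\beta$.

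\section{Fundamental Limits}\label{sec:limits}

\subsection{Parameter Space and Loss Function}

Fix a constant $\beta\ge1$. Let $2\le k\le n$, $\theta\in(0,\infty)^n$, $0<q<p\le1$ and $\delta>0$. Let $\cZ$ be the set of $z\in[k]^n$ whose communities $\cC_u=\{i:z(i)=u\}$ satisfy
\begin{equation}\label{eq:Z}
\frac{n}{\beta k}-1\le|\cC_u|\le\frac{\beta n}{k}+1,\qquad \big|\theta(\cC_u)-|\cC_u|\big|\le\delta|\cC_u|,\qquad u\in[k].
\end{equation}
The parameter space $\cP_n=\cP_n(\theta,p,q,k,\beta;\delta)$ consists of all models \eqref{eq:model} with $z\in\cZ$ and $\max_{u\ne v}B_{uv}\le q<p\le\min_uB_{uu}$. With $H$ the Hamming distance and $\pi$ ranging over the permutations of $[k]$, the loss and the minimax risk are
\[
\ell(\hat z,z)=\frac1n\min_\pi H(\hat z,\pi(z)),\qquad \risk=\inf_{\hat z}\sup_{\cP_n}\E\,\ell(\hat z,z).
\]

\subsection{Minimax Risks}

The effective community size is
\begin{equation}\label{eq:m}
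m=\frac nk\max\Big\{\frac1\beta,\ \frac{k-(k-2)\beta}{2}\Big\}.
\end{equation}
Up to rounding, it is the least possible average size of two communities. It equals $n/2$ for $k=2$ and $n/(\beta k)$ for $k\ge4$, and it always lies in $[n/(\beta k),n/k]$. From now on $I$ is defined by \eqref{eq:I} and \eqref{eq:m}. Put
\[
\tau=\log\frac pq,\qquad h=(\sqrt p-\sqrt q)^2,\qquad D=p\tau-p+q,\qquad K(s)=sp+(1-s)q-p^sq^{1-s}.
\]
The difficulty of classifying one node is measured by the exponent
\begin{equation}\label{eq:G}
G(x)=\max_{1/2\le s\le1}\frac{xK(s)-(1-s)\log k}{s},\qquad x\ge0 .
\end{equation}

A second quantity describes joint failures. For $r\in[k]$, let $a_r$ and $b_r$ be the averages of the $\lceil rm\rceil$ smallest and of the $\lceil rm\rceil$ largest values of $\theta_i/\bar\theta$. Either $a_r<1<b_r$ or $a_r=b_r=1$. Let $x_r=(b_r-1)/(b_r-a_r)$ in the first case and $x_r=1$ in the second, so that $x_ra_r+(1-x_r)b_r=1$. For $\lambda>0$ define
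\begin{equation}\label{eq:kappa}
\kappa_r=\min\Big\{\frac12,\ a_r-\frac{x_ra_r^2}{2}\Big\},\qquad r_\lambda=\max\{r\in[k]:\lambda\kappa_rmD<\log r\},
\end{equation}
with $\max\emptyset=0$. Note that $a_r/2\le\kappa_r\le1/2$. The rate is
\begin{equation}\label{eq:R}
R(\lambda)=\frac1n\sum_{i=1}^n\exp\big(-G(\lambda m\theta_i)\big)+\frac{r_\lambda}{k}.
\end{equation}

To interpret the second term, take $r$ communities of size $m$. In each, let a fraction $x$ of the nodes have weight $a$, and hide the labels of these nodes. The pairs inside a community that involve a hidden node carry information about $(a-xa^2/2)mD$ per hidden node, while a label has entropy $\log r$. Since each community has average weight one, the least favorable choice is $a=a_r$ and $x=x_r$. Alternatively we may hide all labels, which leaves $mD/2$ per node. Thus $r_1$ is the largest number of communities for which the information can fall short of the entropy.

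\paragraph{Minimax upper bounds}
The first theorem holds for all parameter values, provided only that the slack $\delta$ is small.

\begin{theorem}[Minimax Upper Bounds]\label{thm:upper}
For every $\beta\ge1$ and $\epsilon\in(0,1)$ there is a constant $C$ such that, whenever $\delta\le1/C$ and $\cP_n$ is non-empty, the estimator of Section~\ref{sec:procedure} satisfies
\[
\sup_{\cP_n}\E\,\ell(\hat z,z)\le C\,R(1-\epsilon).
\]
\end{theorem}

\paragraph{Minimax lower bounds}
For a lower bound, the constraints \eqref{eq:Z} must leave room to move nodes between communities.

\begin{condN}
The parameters satisfy Condition N$^*$ with constant $C$ if
\begin{enumerate}
\item[(i)] $\tmax^2\,(p+k/n)\le1/C$;
\item[(ii)] $|\bar\theta-1|\le\delta/2$ and $C\sqrt{k/n}\le\delta\le1/C$.
\end{enumerate}
\end{condN}

Part (i) is a sparsity condition. It follows from the assumptions $p\tmax^2=o(1)$ and $I\to\infty$ of \cite{gmzz}. The bound on $\bar\theta$ follows from Condition N of that paper. The lower bound on $\delta$ takes the place of their assumption $\log(1/\delta)=o(I)$, and neither of these two implies the other.

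\begin{theorem}[Minimax Lower Bounds]\label{thm:lower}
For every $\beta\ge1$ and $\epsilon\in(0,1)$ there is a constant $C$ such that Condition N$^*$ with constant $C$ implies
\[
\risk\ge C^{-1}R(1+\epsilon),
\]
provided that $\beta>1$ or $k$ divides $n$. In the remaining case, $\risk\ge C^{-1}k^{-2}R(1+\epsilon)$.
\end{theorem}

The corollaries concern sequences of non-empty parameter spaces with $n\to\infty$.

\begin{corollary}\label{cor:I}
Suppose that $\delta\to0$, $I\to\infty$ and $\log k=o\big(I\max\{1,\log(p/q)\}\big)$. Then $\risk\le\exp(-(1-o(1))I)$. Suppose in addition that Condition N$^*$ holds with constants tending to infinity, and that $\beta>1$, or $k$ divides $n$, or $\log k=o(I)$. Then
\[
\risk=\exp(-(1+o(1))I).
\]
\end{corollary}

\begin{remark}
For $k=3$ and $1<\beta<2$, the size \eqref{eq:m} is larger than the value $n/(3\beta)$ used in \cite{gmzz}. Indeed, two communities of size $n/(3\beta)$ would force the third above $\beta n/3$. Corollary~\ref{cor:I} shows that Theorem~2 of \cite{gmzz}, in the arXiv version of July 2016, needs this correction. In all other cases the two definitions of $I$ agree.
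\end{remark}

\begin{corollary}\label{cor:sbm}
Let $\theta=(1,\dots,1)$, $p\to0$ and $n/k\to\infty$. Suppose that $\beta>1$ or $k$ divides $n$, and fix $\epsilon>0$.
\begin{enumerate}
\item If $mh=O(1)$ or $mD\le(2-\epsilon)\log k$, then $\risk$ is bounded away from zero.
\item If $mh\to\infty$ and $mD\ge(2+\epsilon)\log k$, then $\risk=\exp(-(1+o(1))G(m))\to0$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rmk:weak}
If $p/q\to1$, then $D\sim2h$ and $K(s)\sim s(1-s)D$ uniformly on $(0,1)$. Up to an error $o(xD)$, the exponent $G(x)$ is then $(\sqrt{xD}-\sqrt{\log k})_+^2$ for $xD\le4\log k$, and $xD/2-\log k$ otherwise. In the SBM, where $I=mh$, the threshold becomes $I=\log k$. Above it,
\[
-\log\risk\sim\begin{cases}(\sqrt{2I}-\sqrt{\log k})^2,& I\le2\log k,\\ I-\log k,& I\ge2\log k.\end{cases}
\]
For large $k$, the risk thus drops at the threshold from a constant to about $k^{-(3-2\sqrt2)}$.
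\end{remark}

\begin{example}
The second term of \eqref{eq:R} can determine the rate even when the risk vanishes. Let $\beta>1$, $k\to\infty$, $p\to0$, $p/q\to1$, $\delta=(k/n)^{1/4}$ and $mD=2.1\log k$. With $N=\lceil nk^{-1/20}\rceil$, give $N$ nodes weight $1/2$, another $N$ nodes weight $3/2$, and the rest weight one. Then $\kappa_r=7/16$ for $rm\le N$ and $\kappa_r=1/2$ for $rm\ge2N$. Since $2.1\cdot7/16<19/20$, we have $r_\lambda\asymp k^{19/20}$ for $\lambda$ near one. By Remark~\ref{rmk:weak}, the first term of \eqref{eq:R} is $O(k^{-1/20-c})$ for some $c>0$. Hence $\risk\asymp k^{-1/20}$, which exceeds the one-node error by a power of $k$.
\end{example}

\section{A Procedure Based on Pairwise Tests}\label{sec:procedure}

We compare every two label vectors by a test that depends on how they differ. Fix $\epsilon\in(0,1)$, and let $\eta>0$ be a small constant, to be chosen in terms of $\beta$ and $\epsilon$. Set
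\begin{gather*}
\lambda=1-\epsilon,\qquad R=R(\lambda),\qquad m_1=(1-\epsilon/2)m,\qquad \Lambda=2\beta^2,\\
\eta_0=\frac{\epsilon}{4\Lambda},\qquad \gamma=\frac{(2\Lambda+2)\Lambda}{\eta},\qquad r_*=\frac{2kR}{\eta}.
\end{gather*}
Theorem~\ref{thm:upper} holds for any estimator unless $R$ is below a small constant, so we define $\hat z$ only in that case. As shown in Section~\ref{sec:upper}, all community sizes and weights then lie in $[m/\Lambda,\Lambda m]$.

For $i\ne j$ let $X_{ij}=\tau A_{ij}-\theta_i\theta_j(p-q)$, the Poisson approximation to the log-likelihood ratio. For a set $F$ of unordered pairs of nodes, write $X(F)=\sum_FX_{ij}$ and $w(F)=\sum_F\theta_i\theta_j$. Also write $X(i,S)=\sum_{j\in S}X_{ij}$.

\paragraph{Matching}
Let $z,z'\in\cZ$ have communities $\cC_u$ and $\cC'_v$. Call $\cC_u$ and $\cC'_v$ \emph{matched} if $\theta(\cC_u\triangle\cC'_v)\le\eta_0m$. Since $2\eta_0<1/\Lambda$, a community has at most one match. If $k\le3$ and some community has no match, we declare all communities unmatched. The \emph{core} of two matched communities is their intersection.

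Let $U$ and $U'$ be the sets of unmatched labels of $z$ and $z'$. They have the same cardinality $r$. Put $V=\bigcup_{u\in U}\cC_u$ and $V'=\bigcup_{v\in U'}\cC'_v$. The comparison of $z$ and $z'$ is \emph{global} if
\begin{equation}\label{eq:global}
r>r_*\quad\text{and}\quad\theta(V\triangle V')\le\eta rm,
\end{equation}
and \emph{local} otherwise.

\paragraph{Global comparisons}
Among the pairs of nodes in $V\cap V'$, let $F$ contain those joined by $z$ and separated by $z'$, and let $F'$ contain those joined by $z'$ and separated by $z$. Set $T(z,z')=X(F')-X(F)$.

\paragraph{Local comparisons}
Here each node is scored with its own Chernoff parameter. Let $s_i$ attain the maximum in $G(m_1\theta_i)$ if $k\ge4$, and let $s_i=1/2$ if $k\le3$. Put $t_i=1-s_i$ and
\[
\mu_i=\frac{t_i}{s_i}\big(\log k-m_1\theta_iK(s_i)\big)+\gamma\theta_i .
\]
Let $i$ lie outside all cores. If its community under $z$ is matched and has core $\cO$, put $\phi_i(z)=t_iX(i,\cO)$. Otherwise put $\phi_i(z)=\mu_i$. Define $\phi_i(z')$ in the same way, and set $T(z,z')=\sum_i(\phi_i(z')-\phi_i(z))$, the sum being over the nodes outside all cores.

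\paragraph{The estimator}
Say that $z'$ \emph{beats} $z$ if $T(z,z')\ge0$, and define
\[
\Psi(z)=\max\{n\ell(z',z):z'\in\cZ\text{ beats }z\},\qquad \hat z\in\operatorname*{argmin}_{z\in\cZ}\Psi(z).
\]
In both cases $T(z,z')=-T(z',z)$. Hence one of $z$ and $\hat z$ beats the other, and
\begin{equation}\label{eq:birge}
n\ell(\hat z,z)\le\max\{\Psi(z),\Psi(\hat z)\}=\Psi(z)\qquad\text{for every }z\in\cZ .
\end{equation}

\section{Proofs}\label{sec:proofs}

Elementary properties of $D$, $K$, $G$ and $\kappa_r$ are collected in Lemmas~\ref{lem:G} and~\ref{lem:kappa} of Appendix~\ref{app:prop}.

\subsection{A Fundamental Testing Problem}

The first term of \eqref{eq:R} comes from deciding to which of many known communities a node belongs. The upper bound rests on the following moment estimates.

\begin{lemma}\label{lem:mgf}
Consider a model in $\cP_n$ with label vector $z$, and let $s,t\ge0$. Then
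\begin{equation}\label{eq:mgf}
\E e^{sX_{ij}}\le e^{-\theta_i\theta_jK(s)}\ \text{ if }z(i)\ne z(j),\qquad
\E e^{-tX_{ij}}\le e^{-\theta_i\theta_jK(1-t)}\ \text{ if }z(i)=z(j).
\end{equation}
Suppose further that $s\in[1/2,1]$ and $t=1-s$. For a non-empty family of sets $\cO_v\subset\cC_v$ with $v\neq z(i)$ and $\theta(\cO_v)\ge m_1$,
\begin{equation}\label{eq:gallager}
\E\exp\big(t\max_vX(i,\cO_v)\big)\le\big(ke^{-m_1\theta_iK(s)}\big)^{t/s}.
\end{equation}
\end{lemma}

\begin{proof}
Use $\E e^{aA_{ij}}\le\exp((e^a-1)\E A_{ij})$. In the first case $a=s\tau\ge0$ and $\E A_{ij}\le\theta_i\theta_jq$. In the second, $a=-t\tau\le0$ and $\E A_{ij}\ge\theta_i\theta_jp$. This gives \eqref{eq:mgf}. The left side of \eqref{eq:gallager} is at most $\E(\sum_ve^{sX(i,\cO_v)})^{t/s}$. Since $t/s\le1$, Jensen's inequality and \eqref{eq:mgf} apply.
\end{proof}

For the converse, consider independent Bernoulli variables divided into $M$ groups. Under hypothesis $u\in[M]$, the $j$th variable has mean $y_jp$ if it is in group $u$, and mean $y_jq$ otherwise.

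\begin{lemma}\label{lem:test}
For each $\epsilon\in(0,1)$ there is $c>0$ with the following property. Suppose that $2\le M\le k$, that $y_jp\le c$ for all $j$, and that the $y_j$ in each group sum to at most $x$. Then, under the uniform prior, every test errs with probability at least $c(M/k)\exp(-G((1+\epsilon)x))$.
\end{lemma}

The proof is in Appendix~\ref{app:aux}.

\subsection{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

\paragraph{Outline and preliminary reductions}
Let $z$ be the truth. By \eqref{eq:birge} it suffices to show $\E\Psi(z)\le CnR$. Step~1 treats the local comparisons. Steps~2--4 show that $z$ wins all global comparisons with probability at least $1-R$.

We choose $\eta$ first. We then assume that $\delta\le\eta$ and that $R$ is below a small constant depending on $\eta$, $\beta$ and $\epsilon$. Since $G(x)\le xh$ and $\bar\theta\le2$, Jensen's inequality gives
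\begin{equation}\label{eq:Rlow}
R\ge e^{-2mh}\ge e^{-2m}.
\end{equation}
So $mh$, $m$ and $mD\ge mh$ are as large as we wish. Also $r_\lambda<k$ and $\kappa_k\le1/2$, whence
\begin{equation}\label{eq:above}
\lambda mD\ge2\log k .
\end{equation}
By \eqref{eq:Z} and \eqref{eq:m}, all community sizes and weights lie in $[m/\Lambda,\Lambda m]$. If $k\ge4$, every community has at least $m-1$ nodes, so every core has weight at least $m_1$. If $k\le3$, any two communities have at least $2m-2$ nodes together, so any two cores have total weight at least $2m_1$. In this case we may also assume $r_*<1$. Then $r=k$ implies \eqref{eq:global}, so every local comparison has $r=0$.

\paragraph{Step 1: local comparisons}
Let $\Psi_1$ be the maximum of $n\ell(z',z)$ over the $z'$ that beat $z$ in a local comparison. To such a comparison attach the configuration $(U,W_1,W_2,W_3)$, where $W_1$ is the set of nodes outside the cores and outside $V\cup V'$, $W_2=V'\setminus V$ and $W_3=V\setminus V'$. The configuration determines the cores $\cO_u=\cC_u\setminus(W_1\cup W_2)$, $u\notin U$. Nodes in $V\cap V'$ contribute zero to $T$. Therefore $T(z,z')\le\sum_iY_i$, where
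\[
Y_i=\begin{cases}
t_i\max_{v\notin U,\,v\ne z(i)}X(i,\cO_v)-t_iX(i,\cO_{z(i)}),& i\in W_1,\\
\mu_i-t_iX(i,\cO_{z(i)}),& i\in W_2,\\
t_i\max_{v\notin U}X(i,\cO_v)-\mu_i,& i\in W_3 .
\end{cases}
\]
For a fixed configuration, the $Y_i$ depend on disjoint sets of edges and are independent. Put $G_i=G(m_1\theta_i)$. For $k\ge4$, Lemma~\ref{lem:mgf} and the definitions of $s_i$ and $\mu_i$ give
\begin{equation}\label{eq:Yi}
\E e^{Y_i}\le2e^{-G_i}\ \ (i\in W_1),\qquad \E e^{Y_i}\le e^{\gamma\theta_i-G_i}\ \ (i\in W_2),\qquad \E e^{Y_i}\le e^{-\gamma\theta_i}\ \ (i\in W_3).
\end{equation}
For $k\le3$ only $W_1$ occurs. Bounding the maximum of the exponentials by their sum, we get $\E e^{Y_i}\le2e^{-m_1\theta_ih}\le2e^{-G_i}$, so \eqref{eq:Yi} holds again.

The matching extends to a permutation of the labels, so $n\ell(z',z)\le|W_1|+|W_2|+|V|$. As \eqref{eq:global} fails, $|V|\le\Lambda rm\le\Lambda r_*m+\Lambda\theta(W_2\cup W_3)/\eta$. Apply this bound to the first term of $|V|=(2\Lambda+2)|V|-(2\Lambda+1)|V|$ and use $km\le n$. We obtain
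\begin{equation}\label{eq:size}
n\ell(z',z)\le|W_1|+|W_2|+2\gamma nR+\gamma\theta(W_2\cup W_3)-(2\Lambda+1)|V| .
\end{equation}
Thus $e^{\Psi_1}$ is at most the sum, over the configurations of local comparisons, of $\exp(\sum_iY_i)$ times the exponential of the right side of \eqref{eq:size}. Take expectations and use \eqref{eq:Yi}. The factors belonging to $W_3$ cancel. The sum over $W_3\subset V$ then contributes at most $e^{|V|}$, which leaves $e^{-2\Lambda|V|}\le e^{-2m|U|}$. Summing over $U$, $W_1$ and $W_2$ gives
\[
\E e^{\Psi_1}\le e^{2\gamma nR}\,(1+e^{-2m})^k\prod_{i=1}^n\big(1+3e^{1+2\gamma\theta_i-G_i}\big).
\]

We claim that $G_i-2\gamma\theta_i\ge G(\lambda m\theta_i)-2\gamma$. For $\theta_i\le1$ this follows from the monotonicity of $G$. For $\theta_i>1$, \eqref{eq:above} and Lemma~\ref{lem:G}(b) give $G(\lambda m\theta_i)\ge\lambda m\theta_ih/32$. As $G$ is convex and $G(0)=0$,
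\[
G_i\ge\frac{1-\epsilon/2}{\lambda}\,G(\lambda m\theta_i)\ge G(\lambda m\theta_i)+\frac{\epsilon mh\theta_i}{64}\ge G(\lambda m\theta_i)+2\gamma\theta_i .
\]
The claim, \eqref{eq:Rlow} and Jensen's inequality yield
\begin{equation}\label{eq:local}
\E\Psi_1\le\log\E e^{\Psi_1}\le CnR .
\end{equation}

\paragraph{Step 2: concentration for global comparisons}
Fix $U\subset[k]$ with $|U|=r>r_*$. This fixes $V$. Put $\Delta=rm^2$. For a global comparison with this $U$, call the sets $\cC_u\cap\cC'_v$ with $u\in U$ and $v\in U'$ \emph{pieces}. Let $S$ be the union of the pieces of weight at most $\eta m$, and call the other pieces \emph{heavy}. We show that, except on an event of probability at most $2e^{-ch\Delta}$, all such comparisons satisfy
\begin{equation}\label{eq:conc}
X(F)\ge Dw(F)-2\eta D\Delta,\qquad X(F')\le|S|\log r+2\eta D\Delta .
\end{equation}

For disjoint $Q_1,Q_2\subset V$, let $F_Q$ be the set of pairs that lie in one community of $z$ and have one endpoint in each of $Q_1$ and $Q_2$. Then $w(F_Q)\le\Lambda^2\Delta$. By \eqref{eq:mgf} and Lemma~\ref{lem:G}(a), with $t=\eta D/(p\tau^2\Lambda^2)$,
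\[
\p\big(X(F_Q)<Dw(F_Q)-\eta D\Delta\big)\le\exp\Big(\frac{t^2p\tau^2\Lambda^2\Delta}{2}-t\eta D\Delta\Big)\le\exp\Big(-\frac{\eta^2h\Delta}{8\Lambda^2}\Big).
\]
There are at most $3^{\Lambda rm}$ choices of $(Q_1,Q_2)$, and $mh$ is large. So with probability at least $1-e^{-ch\Delta}$ none of these events occurs. Now give the labels in $U'$ independent uniform colors from $\{1,2\}$, and let $Q_1,Q_2$ be the induced color classes of $V\cap V'$. Then $F_Q\subset F$, and each pair of $F$ belongs to $F_Q$ with probability $1/2$. Averaging over the colors gives the first bound in \eqref{eq:conc}.

For the second bound, we encode $(S,F')$. For each node of $V$, record whether it is outside $V'$, or in $S$, or else in which of the at most $\Lambda/\eta$ heavy pieces of its community it lies. Then identify $U'$ with $[r]$, and record the label of each heavy piece and of each node of $S$. Summing over all such codes,
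\[
\sum r^{-|S|}\le(2+\Lambda/\eta)^{\Lambda rm}\,r^{r\Lambda/\eta}\le e^{\eta D\Delta},
\]
because $\log r\le mD$ by \eqref{eq:above} and both $m$ and $mD$ are large. For each code, $\E e^{X(F')}\le1$ by \eqref{eq:mgf}, since $K(1)=0$. By Markov's inequality and the union bound, the second part of \eqref{eq:conc} fails with probability at most $e^{-\eta D\Delta}\le e^{-\eta h\Delta}$.

\paragraph{Step 3: two lower bounds on $w(F)$}
We prove that every global comparison satisfies
\begin{equation}\label{eq:det}
w(F)\ge\frac{\eta_0}{12\Lambda}\,\Delta,\qquad |S|\log r\le\lambda Dw(F)+O(\eta)D\Delta .
\end{equation}
Both are deterministic. For $u\in U$ write $\Theta_u=\theta(\cC_u)$ and $g_u=\theta(\cC_u\setminus V')$. Then $\sum_ug_u\le\eta rm$ and
\begin{equation}\label{eq:wF}
w(F)=\frac12\sum_{u\in U}\Big((\Theta_u-g_u)^2-\sum_{v\in U'}\theta(\cC_u\cap\cC'_v)^2\Big).
\end{equation}

\subparagraph{First bound.}
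Let $\pi(u)\in U'$ be the label of a piece of $\cC_u$ of largest weight, and let $e_u=\theta(\cC_u\setminus\cC'_{\pi(u)})$. Put
\[
N=(V'\setminus V)\cup\bigcup_{u\in U}(\cC_u\setminus\cC'_{\pi(u)}).
\]
Suppose that $j$ labels of $U'$ are outside the range of $\pi$. Their communities are contained in $N$, so $j\le\Lambda\theta(N)/m$. At most $2j$ labels $u$ share their image with another label. For every other $u$, the set $\cC_u\triangle\cC'_{\pi(u)}$ is contained in $N$, and a node belongs to at most two of these sets. If $k\ge4$, each of them has weight above $\eta_0m$, so
\[
r\le\frac{2\Lambda\theta(N)}{m}+\frac{2\theta(N)}{\eta_0m}\le\frac{3\theta(N)}{\eta_0m}.
\]
If $k\le3$, then either $j\ge1$ or at least one of these sets has weight above $\eta_0m$. Hence $\theta(N)\ge\eta_0m\ge\eta_0rm/3$. In both cases $\sum_ue_u\ge(\eta_0/3-\eta)rm$. The inner sum in \eqref{eq:wF} is at most $(\Theta_u-g_u)(\Theta_u-e_u)$. Therefore
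\[
w(F)\ge\frac12\sum_u(\Theta_u-g_u)(e_u-g_u)\ge\sum_u\Big(\frac{\Theta_ue_u}{2}-\Theta_ug_u\Big)\ge\Big(\frac{\eta_0}{6\Lambda}-O(\eta)\Big)\Delta,
\]
which gives the first bound for small $\eta$.

\subparagraph{Second bound.}
If $r<1/\eta$, then $|S|\log r\le\Lambda rm\log(1/\eta)\le\eta D\Delta$ and we are done. Otherwise $k\ge4$. Put $r'=\lfloor\eta r\rfloor$, and write $a,b,\kappa$ for $a_{r'},b_{r'},\kappa_{r'}$. Since $r'\ge\eta r/2>kR\ge r_\lambda$, we have $\log r'\le\lambda\kappa mD$. Thus
\[
|S|\log r\le\lambda D\kappa m|S|+\Lambda rm\log(2/\eta)\le\lambda D\kappa m|S|+\eta D\Delta .
\]
It remains to show that $w(F)\ge\kappa m|S|-O(\eta)\Delta$.

Let $n_u=|\cC_u|$, $\xi_u=|S\cap\cC_u|/n_u$, $y_u=\theta(S\cap\cC_u)/\Theta_u$ and $f(y)=y-y^2/2$. In the inner sum of \eqref{eq:wF}, the heavy pieces contribute at most $\Theta_u^2(1-y_u)^2$ and the others at most $\eta m\Theta_u$. Moreover $\Theta_u^2\ge(1-\delta)^2(m-1)n_u\ge(1-3\eta)mn_u$. Hence
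\[
w(F)\ge\sum_u\Theta_u^2f(y_u)-O(\eta)\Delta\ge m\sum_un_uf(y_u)-O(\eta)\Delta .
\]
With $\bar\theta_u=\Theta_u/n_u$, Lemma~\ref{lem:kappa} applied to $(\xi_u,y_u)$ gives
\[
n_uf(y_u)\ge\kappa|S\cap\cC_u|-\sum_{i\in\cC_u}\Big[\big(a-\theta_i/\bar\theta_u\big)_++\frac1b\big(\theta_i/\bar\theta_u-b\big)_+\Big].
\]
Replacing $\bar\theta_u$ by $\bar\theta$ changes the last sum by $O(\delta)n_u$. Only the $\lceil r'm\rceil$ smallest values of $\theta_i/\bar\theta$ can be below $a\le1$. Only the $\lceil r'm\rceil$ largest can exceed $b$, and these add up to $b\lceil r'm\rceil$. So the subtracted sums total at most $2\lceil r'm\rceil+O(\delta)rm=O(\eta)rm$. This proves \eqref{eq:det}.

\paragraph{Step 4: bounding $\E\,\ell(\hat z,z)$}
By \eqref{eq:conc} and \eqref{eq:det},
\[
T(z,z')\le-\epsilon Dw(F)+O(\eta)D\Delta\le\Big(-\frac{\epsilon\eta_0}{12\Lambda}+O(\eta)\Big)D\Delta .
\]
We fix $\eta$ so small that the right side is negative. For $r>r_*\ge kR$, \eqref{eq:Rlow} gives $\binom kr\le(e/R)^r\le e^{r(1+2mh)}$. Since $m$ is large, the probability that some $z'$ beats $z$ in a global comparison is at most
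\[
\sum_{r\ge1}2\exp\big(r(1+2mh)-crm^2h\big)\le e^{-2mh}\le R .
\]
Together with \eqref{eq:local}, this gives $\E\Psi(z)\le\E\Psi_1+nR\le CnR$. \qed

\appendix

\section{Additional Proofs of Main Results}

\subsection{Proof of Theorem \ref{thm:lower}}

We use two lemmas, proved in Appendix~\ref{app:aux}. The first removes the permutation from the loss. The second turns a fractional design into a partition.

\begin{lemma}\label{lem:anchor}
Let the members of $\cZ^*\subset\cZ$ agree outside a set $S$. Suppose that, for each of them, at least a fraction $\zeta$ of every community lies outside $S$. Let $z$ be uniform on $\cZ^*$, and take $B_{uu}=p$ and $B_{uv}=q$ for $u\ne v$. Then
\[
\risk\ge\frac{\zeta}{4n}\inf_{\tilde z}\sum_{i\in S}\p(\tilde z(i)\ne z(i)),
\]
where the infimum is over estimators with values in $\cZ^*$.
\end{lemma}

\begin{lemma}\label{lem:round}
Let $(\omega_{ij})$ be a non-negative matrix with $n$ rows, row sums one and integer column sums $N_j$. There is a random partition $(P_j)$ of $[n]$ with $\p(i\in P_j)=\omega_{ij}$ such that, always, $|P_j|=N_j$ and $|\theta(P_j)-\sum_i\omega_{ij}\theta_i|\le\tmax$.
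\end{lemma}

Let $\zeta>0$ be a small constant depending on $\beta$ and $\epsilon$. Take the constant in Condition N$^*$ large in terms of $\zeta$, $\beta$ and $\epsilon$. Then $m$ is large, $\delta\le\zeta$ and $\tmax\le\sqrt m$. Call a size \emph{admissible} if it meets the first constraint in \eqref{eq:Z}. By part (ii) of the condition, a label vector with admissible sizes belongs to $\cZ$ as soon as
\begin{equation}\label{eq:bal}
\theta(\cC_u)=\bar\theta|\cC_u|+O(\sqrt m)\qquad\text{for all }u .
\end{equation}
We call the case $\beta=1$, $k\nmid n$ \emph{exceptional}.

\smallskip
$1^\circ$ \emph{Community sizes.}
Let $k_0=\max\{2,\lfloor k/2\rfloor\}$. Consider the real vector with sum $n$ whose first $k_0$ entries equal $m$ and whose other entries are equal to each other. All its entries lie in $[n/(\beta k),\beta n/k]$. For $k\le3$ this follows from \eqref{eq:m}, and for $k\ge4$ from $2-1/\beta\le\beta$. Mix this vector with the constant vector $n/k$, giving the latter weight $\zeta/(2\beta)$. Then round each entry up or down, preserving the sum. We obtain admissible sizes $n_1,\dots,n_k$ with $|n_u-m|\le\zeta m$ for $u\le k_0$. Outside the exceptional case, all $n_u\pm1$ are admissible as well. In the exceptional case we order the sizes so that $n_1=\lfloor n/k\rfloor$ and $n_2=\lceil n/k\rceil$.

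\smallskip
$2^\circ$ \emph{The first term.}
Let $\rho=1$ in the exceptional case and $\rho=\lfloor k_0/2\rfloor\ge k/8$ otherwise. With $f_i=\exp(-G((1+\epsilon/2)m\theta_i))$, we prove
\begin{equation}\label{eq:first}
\risk\ge c\Big(\frac\rho k\Big)^2\,\frac1n\sum_{i=1}^nf_i .
\end{equation}
Put $\bar n_u=n_u+1/2$ for $u\le\rho$, $\bar n_u=n_u-1/2$ for $\rho<u\le2\rho$, and $\bar n_u=n_u$ otherwise. Call the first $2\rho$ communities \emph{special}. For these, both sizes $\bar n_u\pm1/2$ are admissible.

Let $J$ be the largest odd integer not exceeding $\sqrt m/2$, and let $\nu=J(J+1/2)$, a half-integer. Let $L$ consist of $\lceil n/2\rceil$ nodes of smallest weight. These weights are at most $2\bar\theta\le3$. Apply Lemma~\ref{lem:round} to
\[
\omega_{i0}=\frac{2\rho\nu}{|L|}\mathbf 1_{\{i\in L\}},\qquad
\omega_{iu}=\frac{\bar n_u}{n}-\frac{\omega_{i0}}{2\rho}\mathbf 1_{\{u\le2\rho\}},\quad u\in[k].
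\]
The entries are non-negative because $\nu\le m/3$. Since $f_i$ is non-increasing in $\theta_i$, we can fix a realization in which $S=P_0\subset L$ satisfies
\begin{equation}\label{eq:share}
\sum_{i\in S}f_i\ge\frac{|S|}{|L|}\sum_{i\in L}f_i\ge\frac{|S|}{n}\sum_{i=1}^nf_i\ge\frac{c\rho}{k}\sum_{i=1}^nf_i .
\end{equation}

Give the nodes of $P_u$ the label $u$ for $u\in[k]$. Sort $S$ by weight and cut it into $J$ consecutive blocks of $\rho(2J+1)$ nodes. Let $\cZ^*$ consist of all assignments of $S$ to the special communities in which each of them receives $J$ or $J+1$ nodes from every block, and $\nu\pm1/2$ nodes in total. Call a special community \emph{full} in a block if it receives $J+1$ nodes from it, and \emph{large} if it receives $\nu+1/2$ in total. Exactly $\rho$ communities are full in each block, and exactly $\rho$ are large. A large community is full in $(J+1)/2$ blocks. The set $\cZ^*$ is non-empty: make one half of the special communities full in the odd blocks and the other half in the even blocks.

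Let $[l_j,l'_j]\subset[0,3]$ be the range of the weights in block $j$. The weight that a special community receives from this block lies in $[Jl_j,(J+1)l'_j]$, and so does its average over the special communities. These intervals have total length at most $6J$. Hence each special community receives weight $\theta(S)/(2\rho)+O(\sqrt m)$ from $S$. By Lemma~\ref{lem:round}, \eqref{eq:bal} holds, and so $\cZ^*\subset\cZ$.

Let $z$ be uniform on $\cZ^*$, and let $\alpha_j$ be the number of large communities that are full in block $j$. This is also the number of special communities that are neither large nor full in block $j$. We have $\sum_j\alpha_j=\rho(J+1)/2$, and the $\alpha_j$ are exchangeable and at most $\rho$. Therefore $\p(\alpha_j\ge\rho/4)\ge1/3$.

Fix a node $i$ in block $j$. Given the counts, it lies in a large community that is full in block $j$ with probability at least $\alpha_j/(2\rho)$. In that event it can be moved to $\alpha_j$ other communities without leaving $\cZ^*$. So, with probability at least $1/24$, the conditional law of $z(i)$ given all other labels is uniform on a set of $M\ge\max\{2,\rho/4\}$ special communities. Given the other labels, only the edges from $i$ to these communities are informative. They form the testing problem of Lemma~\ref{lem:test}, with $y_l=\theta_i\theta_l$ and $x=(1+O(\zeta))m\theta_i$. That lemma, applied with $\epsilon/4$, gives $\p(\tilde z(i)\ne z(i))\ge c(\rho/k)f_i$ for every estimator. Now \eqref{eq:first} follows from Lemma~\ref{lem:anchor} and \eqref{eq:share}.

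\smallskip
$3^\circ$ \emph{The second term.}
Suppose $r=r_{1+\epsilon}\ge1$, so that $(1+\epsilon)\kappa_rmD<\log r$. If $\kappa_r<1/2$, let $a=a_r$ and $x=x_r$, and let $L$ and $L'$ consist of the $\lceil rm\rceil$ nodes of smallest and of largest weight. If $\kappa_r=1/2$, let $a=x=1$ and $L=L'=[n]$. In both cases $\kappa_r=a(1-ax/2)$. Let $C_1$ be a large constant.

Suppose first that $r\le C_1$. Then $a_rmh\le2\kappa_rmD\le2\log C_1$. By Markov's inequality and $G(y)\le yh$, at least $rm/2$ nodes have $f_i\ge c$. Suppose next that $ax<\zeta$. Then $(1+\epsilon)(1-\zeta)a_rmD<\log k$. By Markov's inequality, at least $\zeta rm/2$ nodes have $\theta_i\le(1+\zeta)a_r\bar\theta$. These nodes satisfy $(1+\epsilon/2)m\theta_iD\le\log k$, so $f_i=1$ by Lemma~\ref{lem:G}(b). In both situations $n^{-1}\sum_if_i\ge cr/k$, and \eqref{eq:first} already proves the theorem.

It remains to show $\risk\ge cr/k$ when $r>C_1$ and $ax\ge\zeta$. Redefine $\rho=\lfloor r/2\rfloor\le k_0$ and $J=\lfloor(1-2\zeta)xm\rfloor$. Then $J\le(1-\zeta)xn_u$ for $u\le\rho$. Set
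\[
\omega_{i0}=\frac{\rho J}{|L|}\mathbf 1_{\{i\in L\}},\qquad
\omega_{iu}=\frac{xn_u-J}{|L|}\mathbf 1_{\{i\in L\}}+\frac{(1-x)n_u}{|L'|}\mathbf 1_{\{i\in L'\}},\quad 1\le u\le\rho .
\]
These entries add up to at most one in each row, because $\sum_{u\le\rho}n_u\le rm$. Share the remainder of each row among the columns $u>\rho$ in proportion to $n_u$. By the choice of $x$, the average of $\theta$ under the columns $0,\dots,\rho$ taken together is $\bar\theta$. The same is then true for each of the other columns.

Take any realization in Lemma~\ref{lem:round}. Put $S=P_0$ and give $P_u$ the label $u$ for $u\in[k]$. Sort $S$ by weight and cut it into $J$ consecutive blocks of $\rho$ nodes. Let $\cZ^*$ consist of the assignments that map each block bijectively onto $[\rho]$. The ranges of the weights in the blocks have total length at most $\tmax$. Hence, for $u\le\rho$, the set $S_u=S\cap\cC_u$ has weight $Ja\bar\theta+O(\sqrt m)$. It follows that \eqref{eq:bal} holds and $\cZ^*\subset\cZ$. Since $ax\ge\zeta$,
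\[
\theta(S_u)=(1+O(\zeta))Ja=(1+O(\zeta))axm,\qquad \theta(\cC_u)=(1+O(\zeta))m .
\]

Let $z$ be uniform on $\cZ^*$. Let $Q$ be the law of the graph in which each pair that meets $S$ has edge probability $\theta_i\theta_jq$, and the other pairs keep their probabilities. This law does not depend on $z$, so the mutual information between $z$ and $A$ is at most $\max_z\mathrm{KL}(\p_z\|Q)$. By \eqref{eq:kl} below, for small $\zeta$ this is at most
\[
\frac{D}{1-\zeta}\max_z\sum_{u\le\rho}\theta(S_u)\Big(\theta(\cC_u)-\frac{\theta(S_u)}2\Big)=(1+O(\zeta))|S|\kappa_rmD\le\Big(1-\frac\epsilon3\Big)|S|\log r .
\]
The entropy of $z$ is $J\log\rho!\ge|S|\log(\rho/e)$. Fano's inequality, applied to each coordinate, gives
\[
\log\rho\,\sum_{i\in S}\p(\tilde z(i)\ne z(i))\ge|S|\Big(\log\frac{\rho}{2e}-\Big(1-\frac\epsilon3\Big)\log r\Big)\ge\frac\epsilon4|S|\log r
\]
if $C_1$ is large. Since $|S|\ge crm$, Lemma~\ref{lem:anchor} yields $\risk\ge cr/k$. Together with \eqref{eq:first} and the monotonicity of $G$, this proves the theorem. \qed

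\subsection{Proofs of Corollaries \ref{cor:I} and \ref{cor:sbm}}

\begin{proof}[Proof of Corollary \ref{cor:I}]
Fix $\epsilon\in(0,1/2)$, and put $\tau_1=\max\{1,\tau\}$ and $l=\log(2/\epsilon)$. If $\tau\le2l/\epsilon$, take $s=1/2$ in \eqref{eq:G}. Otherwise take $s=1-l/\tau$, for which $K(s)\ge sp-pe^{-l}\ge(1-\epsilon)h$. In both cases
\[
G(x)\ge(1-\epsilon)xh-C\tau_1^{-1}\log k=(1-\epsilon)xh-o(I).
\]
By Jensen's inequality, the first term of $R(1-\epsilon)$ is at most $\exp(-(1-\epsilon)^2I+o(I))$.

Suppose $r=r_{1-\epsilon}\ge1$. As $\kappa_r\ge a_r/2$ and $D\ge\tau_1h/2$, we have $a_rmh\le8\tau_1^{-1}\log k=o(I)$. So at least $rm/2$ nodes have $\theta_imh=o(I)$, and \eqref{eq:I} gives $r/k\le e^{-I+o(I)}$. Theorem~\ref{thm:upper} now gives the upper bound, since $\epsilon$ is arbitrary.

For the lower bound, $G(x)\le xh$ and Jensen's inequality give $R(1+\epsilon)\ge e^{-(1+\epsilon)I}$. Apply Theorem~\ref{thm:lower}. The factor $k^{-2}$ is $e^{-o(I)}$ when $\log k=o(I)$.
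\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sbm}]
The parameter space does not depend on $\delta$, so we may take $\delta=(k/n)^{1/4}$. Then Condition N$^*$ holds with constants tending to infinity. Here $\kappa_r=1/2$ for all $r$. Hence $r_\lambda=k$ if $\lambda mD<2\log k$, and $r_\lambda=0$ otherwise. Part~1 follows from Theorem~\ref{thm:lower} and $G(x)\le xh$. In part~2, $R(\lambda)=e^{-G(\lambda m)}$ for $\lambda$ near one. Lemma~\ref{lem:G}(b) gives $G(m)\ge mh/32\to\infty$ and $|G(\lambda m)-G(m)|\le32|\lambda-1|G(m)$. Apply both theorems and let $\lambda\to1$.
\end{proof}

\section{Properties of $G$ and $\kappa_r$}\label{app:prop}

Let $d(y,y')=y\log(y/y')-y+y'$, so that $D=d(p,q)$. The Kullback--Leibler divergence between $\Bern(y)$ and $\Bern(y')$ satisfies
\begin{equation}\label{eq:kl}
\kl(y,y')=\int_{y'}^{y}\frac{y-v}{v(1-v)}\,dv\le\frac{d(y,y')}{1-\zeta}\qquad\text{if }y,y'\le\zeta<1 .
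\end{equation}

\begin{lemma}\label{lem:G}
\begin{enumerate}
\item[(a)] $D\ge h$, $D\ge\tau h/2$ and $D^2\ge p\tau^2h/4$. Also $K(1-t)\ge tD-t^2p\tau^2/2$ for $t\ge0$.
\item[(b)] $G$ is convex, non-decreasing and $h$-Lipschitz. It vanishes for $xD\le\log k$, and $G(x)\ge xh/32$ for $xD\ge2\log k$.
\item[(c)] For each $x\ge0$ there is $y\in[q,p]$ with $x\,d(y,p)+(x\,d(y,q)-\log k)_+\le G(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $K$ is concave, with $K(0)=K(1)=0$, $K(1/2)=h/2$ and $K'(1)=-D$. Hence $0\le K(s)\le(1-s)D$ and $K(s)/s\le h$ on $[1/2,1]$.

(a) Taking $s=1/2$ gives $h\le D$. The logarithmic mean $(p-q)/\tau$ is at most $(p+q)/2$, so $D\ge\tau(p-q)/2$. The next two bounds follow from $p-q\ge h$ and $(p-q)^2\ge ph$. Finally, $K(1-t)=p(1-e^{-t\tau})-t(p-q)$, and $1-e^{-v}\ge v-v^2/2$ for $v\ge0$.

(b) $G$ is a maximum of affine functions with slopes in $[0,h]$. The one with $s=1$ is zero, and all are non-positive when $xD\le\log k$. If $xD\ge2\log k$, take $1-s=t=D/(2p\tau^2)$. This is at most $1/4$, because $D=p(\tau-1+e^{-\tau})\le p\tau^2/2$. By (a),
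\[
G(x)\ge x\Big(\frac{tD}{2}-\frac{t^2p\tau^2}{2}\Big)=\frac{xD^2}{8p\tau^2}\ge\frac{xh}{32}.
\]

(c) With $y_s=p^sq^{1-s}$ we have $K(s)=s\,d(y_s,p)+(1-s)d(y_s,q)$. So the expression maximized in \eqref{eq:G} equals
\[
x\,d(y_s,p)+\frac{1-s}{s}\big(x\,d(y_s,q)-\log k\big).
\]
Take $s=1$ if $x\,d(p,q)\le\log k$, and $s=1/2$ if $x\,d(y_{1/2},q)\ge\log k$. Otherwise take $s$ with $x\,d(y_s,q)=\log k$. In each case $y=y_s$ works.
\end{proof}

\begin{lemma}\label{lem:kappa}
For $r\in[k]$ and $\xi,y\in[0,1]$,
\[
y-\frac{y^2}{2}\ge\kappa_r\xi-(a_r\xi-y)_+-\frac1{b_r}\big(1-y-b_r(1-\xi)\big)_+ .
\]
\end{lemma}

\begin{proof}
The points of $[0,1]^2$ at which both positive parts vanish form the convex hull of $(0,0)$, $(0,1)$, $(1,1)$ and $(x_r,a_rx_r)$. The function $y-y^2/2-\kappa_r\xi$ is concave, and it is non-negative at these four points by \eqref{eq:kappa}. So it is non-negative on the hull. For a general point, put $\xi'=\xi-b_r^{-1}(1-y-b_r(1-\xi))_+$ and $y'=\max\{y,a_r\xi'\}$. Then $(\xi',y')$ is in the hull and $0\le y'-y\le(a_r\xi-y)_+$. The claim follows because $\kappa_r\le1$ and $y-y^2/2$ is $1$-Lipschitz on $[0,1]$.
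\end{proof}

\section{Proofs of Auxiliary Results}\label{app:aux}

\begin{proof}[Proof of Lemma \ref{lem:test}]
Choose $\zeta\in(0,1/2)$ with $(1+\zeta)^3/(1-\zeta)\le1+\epsilon$, and assume $y_jp\le\zeta$ for all $j$.

We first reduce to a symmetric problem. Write the $j$th observation as a product $\xi_jZ_j$ of independent variables. Here $\xi_j\sim\Bern(y_jp/\zeta)$, while $Z_j$ is $\Bern(\zeta)$ in the true group and $\Bern(\zeta q/p)$ elsewhere. Reveal all $\xi_j$, whose law does not depend on the hypothesis. Call a group \emph{good} if its $\xi_j$ sum to at most $n_0=\lfloor(1+\zeta)xp/\zeta\rfloor$. The groups are good independently, each with probability at least $\zeta/(1+\zeta)$ by Markov's inequality. So with probability at least $c$ there are $M'\ge\max\{2,cM\}$ good groups.

On this event, the Bayes error is at least $M'/M$ times that of the problem restricted to the good groups. Extra observations can only lower it, so we may assume that each good group has exactly $n_0$ observed variables $Z_j$. If $n_0=0$, the restricted error is at least $1/2$. Otherwise the Bayes rule selects a group with the largest sum. Let $N\sim\Bin(n_0,\zeta)$ and $N'\sim\Bin(n_0,\zeta q/p)$. For any integer $j$, the error of this rule is at least
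\begin{equation}\label{eq:err}
\frac14\,\p(N\le j)\min\{1,(M'-1)\p(N'\ge j)\}\ge\frac{cM}{k}\,\p(N\le j)\min\{1,k\,\p(N'\ge j)\}.
\end{equation}

We use the inequality of Zubkov and Serov \cite{zs}. For $Y\sim\Bin(n_0,\pi)$ and an integer $1\le j<n_0$, it states that
\[
\p(Y\le j-1)\le\Phi\Big(\operatorname{sgn}(j-n_0\pi)\sqrt{2n_0\,\kl(j/n_0,\pi)}\Big)\le\p(Y\le j),
\]
where $\Phi$ is the standard normal distribution function. Since $\Phi(-\sqrt{2v})\ge ce^{-(1+\zeta)v}$, both $\p(Y\le j)$ and $\p(Y\ge j)$ are at least $c\exp(-(1+\zeta)n_0\kl(j/n_0,\pi))$. Moreover $\p(Y\ge j)\ge1/2$ if $j\le n_0\pi$. These conclusions are immediate for $j=0$.

Put $x_1=(1+\epsilon)x$ and $x_0=n_0\zeta/p\le(1+\zeta)x$. Let $y$ be given by Lemma~\ref{lem:G}(c) at $x_1$, and take $j=\lfloor x_0y\rfloor$. Either $j\le x_0q$ or $d(j,x_0q)\le x_0d(y,q)$. In both cases \eqref{eq:kl} gives
\[
\p(N'\ge j)\ge c\exp(-x_1d(y,q)).
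\]
For $N$, write $\mu=x_0p$ and $u=x_0y$. Then $d(j,\mu)-d(u,\mu)=\int_j^u\log(\mu/v)\,dv$. If $u\ge\mu/8$, this is at most $1+\log8$. If $u<\mu/8$, it is at most $1+(\log\mu)_+$, while $d(u,\mu)\ge\mu/2$. In both cases $d(j,\mu)\le(1+\zeta)d(u,\mu)+C$, and hence
\[
\p(N\le j)\ge c\exp(-x_1d(y,p)).
\]
By the choice of $y$, the right side of \eqref{eq:err} is at least $c(M/k)e^{-G(x_1)}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:anchor}]
Let $z,z'\in\cZ^*$, and let $\pi$ attain $\ell(z',z)$. If $\pi(u)\ne u$, every node of $\cC_u\setminus S$ counts in $H(z',\pi(z))$. Thus $\zeta H(\pi(z),z)\le n\ell(z',z)$, and $H(z',z)\le(1+1/\zeta)n\ell(z',z)$. Given $\hat z$, let $\tilde z\in\cZ^*$ minimize $\ell(\tilde z,\hat z)$. The triangle inequality gives $\ell(\tilde z,z)\le2\ell(\hat z,z)$, so $H(\tilde z,z)\le4n\ell(\hat z,z)/\zeta$. Now average over $z$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:round}]
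We follow \cite{st}. Go through the nodes in order of increasing weight, and pour the entries of column $j$ into $N_j$ slots of unit capacity, filling each slot before starting the next. This produces a doubly stochastic matrix indexed by nodes and slots. By Birkhoff's theorem, it is the mean of a random permutation matrix. Let $P_j$ be the set of nodes matched to the slots of column $j$. It has the stated size and marginals.

For each slot, consider the smallest interval that contains the weights of the nodes poured into it. Both the weight of the matched node and the average weight in the slot lie in this interval. The intervals of one column have disjoint interiors and lie in $[0,\tmax]$, which gives the bound on $\theta(P_j)$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{abbe} E. Abbe. Community detection and stochastic block models: recent developments. \emph{J. Mach. Learn. Res.}, 18, 2018.
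\bibitem{arts} L. Arts. A threshold constant for exact community recovery in the degree-corrected Poisson stochastic block model. arXiv:2609.15793, 2026.
\bibitem{banks} J. Banks, C. Moore, J. Neeman and P. Netrapalli. Information-theoretic thresholds for community detection in sparse networks. \emph{COLT}, 2016.
\bibitem{birge} L. Birg\'e. Model selection via testing: an alternative to (penalized) maximum likelihood estimators. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 42, 2006.
\bibitem{clx} Y. Chen, X. Li and J. Xu. Convexified modularity maximization for degree-corrected stochastic block models. \emph{Ann. Statist.}, 46, 2018.
\bibitem{chenxu} Y. Chen and J. Xu. Statistical-computational tradeoffs in planted problems and submatrix localization with a growing number of clusters and submatrices. \emph{J. Mach. Learn. Res.}, 17, 2016.
\bibitem{chin} B. Chin, E. Mossel, Y. Sohn and A. S. Wein. Stochastic block models with many communities and the Kesten--Stigum bound. arXiv:2503.03047, 2025.
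\bibitem{dasgupta} A. Dasgupta, J. Hopcroft and F. McSherry. Spectral analysis of random graphs with skewed degree distributions. \emph{FOCS}, 2004.
\bibitem{gallager} R. G. Gallager. A simple derivation of the coding theorem and some applications. \emph{IEEE Trans. Inform. Theory}, 11, 1965.
\bibitem{gao17} C. Gao, Z. Ma, A. Y. Zhang and H. H. Zhou. Achieving optimal misclassification proportion in stochastic block models. \emph{J. Mach. Learn. Res.}, 18, 2017.
\bibitem{gmzz} C. Gao, Z. Ma, A. Y. Zhang and H. H. Zhou. Community detection in degree-corrected block models. \emph{Ann. Statist.}, 46:2153--2185, 2018. Statements are quoted from arXiv:1607.06993.
\bibitem{hwx} B. Hajek, Y. Wu and J. Xu. Information limits for recovering a hidden community. \emph{IEEE Trans. Inform. Theory}, 63, 2017.
\bibitem{holland} P. W. Holland, K. B. Laskey and S. Leinhardt. Stochastic blockmodels: first steps. \emph{Social Networks}, 5, 1983.
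\bibitem{houliu} Z. Hou and J. Liu. Recovery thresholds for hidden weighted sparse graphs. arXiv:2606.14335, 2026.
\bibitem{karrer} B. Karrer and M. E. J. Newman. Stochastic blockmodels and community structure in networks. \emph{Phys. Rev. E}, 83, 2011.
\bibitem{lesieur} T. Lesieur, F. Krzakala and L. Zdeborov\'a. MMSE of probabilistic low-rank matrix estimation: universality with respect to the output channel. \emph{Allerton Conference}, 2015.
\bibitem{liu26} B. Liu, J. Wang and M.-C. Yue. Optimal community recovery by spectrally initialized variational EM in general stochastic block models. arXiv:2610.04376, 2026.
\bibitem{st} D. B. Shmoys and \'E. Tardos. An approximation algorithm for the generalized assignment problem. \emph{Math. Programming}, 62, 1993.
\bibitem{wyner} A. D. Wyner. Capacity and error exponent for the direct detection photon channel, I and II. \emph{IEEE Trans. Inform. Theory}, 34, 1988.
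\bibitem{yun} S.-Y. Yun and A. Proutiere. Optimal cluster recovery in the labeled stochastic block model. \emph{NeurIPS}, 2016.
\bibitem{zz} A. Y. Zhang and H. H. Zhou. Minimax rates of community detection in stochastic block models. \emph{Ann. Statist.}, 44:2252--2280, 2016.
\bibitem{zhou26} Z. Zhou. Rate-optimal spectral likelihood-ratio clustering in stochastic block models. arXiv:2610.40531, 2026.
\bibitem{zhouli} Z. Zhou and P. Li. Rate optimal Chernoff bound and application to community detection in the stochastic block models. \emph{Electron. J. Stat.}, 14, 2020.
\bibitem{zs} A. M. Zubkov and A. A. Serov. A complete proof of universal inequalities for the distribution function of the binomial law. \emph{Theory Probab. Appl.}, 57, 2013. arXiv:1207.3838.
\end{thebibliography}

\end{document}
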